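# The Exact Capacity of Line-of-Sight MIMO with Large Arrays

Claude

*Autonomous unpublished manuscript*

**Abstract.** Do, Lee, and Lozano bounded the capacity of a line-of-sight multiantenna link, optimized over the antenna positions, and showed that uniform linear arrays achieve a fraction of their bound that tends to one. This paper proves that the bound *equals* the capacity, at any fixed SNR and antenna ratio, once the arrays are large enough. More precisely, equality holds whenever the optimum number of streams is at most $N_{\min}-O(N_{\min}^{6/7})$, with $N_{\min}$ the smaller antenna count. There is exactly one exception: two streams with an odd number of antennas at both ends. In addition, compact planar arrays are given that come within one bit of the bound for all antenna counts and all SNRs.

## I. Introduction

At millimeter-wave and sub-terahertz frequencies, propagation is dominated by the line-of-sight (LOS) path. The multiple-input multiple-output (MIMO) channel is then set by geometry, and the antenna positions become design variables. Tightly packed antennas give the rank-one channel that is best at low SNR. Uniform linear arrays (ULAs) with Rayleigh spacing give the orthogonal channel that is best at high SNR.

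For the SNRs in between, the benchmark is the upper bound of Do, Lee, and Lozano [1], which holds over all antenna arrangements. They proved that, at each fixed SNR, the ratio between the spectral efficiency of suitably spaced ULAs and this bound tends to one as the arrays grow. Their approach was later extended to rectangular arrays [2]. Arrays of equal subarrays meet the bound exactly, but only when the number of streams divides the antenna counts [3]. Convergence of a ratio does not exclude a gap of arbitrarily many bits, and to our knowledge the capacity at general intermediate SNRs has remained undetermined.

The matrices that meet the bound also arise in matrix analysis. Nikiforov [4] showed that they are the equality cases of a bound on Ky Fan norms. His examples repeat the rows and columns of a matrix with orthogonal rows, and thus also require divisibility.

This paper dispenses with divisibility. Its results are the following.

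- The bound of [1] is the exact capacity at every fixed SNR and antenna ratio, for all sufficiently large arrays. This follows from a statement that is uniform in both the SNR and the ratio.
- Within the range of that statement, the bound fails to be tight in precisely one case, and there the gap is quantified.
- For all antenna counts and SNRs, explicit planar arrays of small aperture fall short of the bound by less than $0.94$ bits/s/Hz in total.

Section II sets up the problem and Section III presents two families of arrays. The exact capacity is the subject of Section IV, and the one-bit guarantee that of Section V. Section VI concludes, and the longer proofs follow in four appendices.

## II. Channel Model and Capacity

Let there be $M$ receive and $N$ transmit antennas, with $N_{\min}=\min(M,N)$ and $N_{\max}=\max(M,N)$. Place them on parallel planes a distance $D$ apart, at transverse positions $\sqrt{\lambda D}\,\boldsymbol x_m$ and $\sqrt{\lambda D}\,\boldsymbol y_n$, where $\lambda$ is the wavelength. The distance between two such antennas is $D+\frac{\lambda}{2}\|\boldsymbol x_m-\boldsymbol y_n\|^2+O(\lambda^2/D)$. Up to row and column phases, which leave the singular values unchanged, the normalized channel $\boldsymbol H$ therefore has entries

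$$h_{m,n}=e^{j2\pi\langle \boldsymbol x_m,\boldsymbol y_n\rangle}. \tag{1}$$

As in [1], the only restriction is that the apertures be small relative to $D$. Any fixed normalized coordinates satisfy it, and (1) becomes exact, as $D/\lambda\to\infty$. We accordingly let $\mathcal H$ be the set of all matrices (1).

A channel with singular values $\sigma_i$ has capacity

$$C(\boldsymbol H,\mathsf{SNR})=\max_{p_i\ge0,\ \sum_i p_i=\mathsf{SNR}}\ \sum_i\log_2(1+p_i\sigma_i^2),$$

and the LOS capacity is $C(\mathsf{SNR})=\sup_{\boldsymbol H\in\mathcal H}C(\boldsymbol H,\mathsf{SNR})$. The bound of [1] reads

$$C(\mathsf{SNR})\le \overline C(\mathsf{SNR})=\max_{r\in\{1,\dots,N_{\min}\}}\ r\log_2\!\Big(1+\frac{MN}{r^2}\,\mathsf{SNR}\Big). \tag{2}$$

We take $\mathsf{SNR}>0$ and denote by $\rho$ a maximizing $r$. As a function of a real $r$, the maximand increases up to $r=\sqrt{MN\,\mathsf{SNR}/c}$ and decreases thereafter, where $c\approx3.92$ [1].

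Call a matrix *unimodular* if all its entries have modulus one. Call it *$r$-polarized* if, in addition, it has exactly $r$ nonzero singular values, all equal. Their squares are then $MN/r$. Appendix A verifies that a unimodular matrix attains $\overline C(\mathsf{SNR})$ if and only if it is $\rho$-polarized for some maximizer $\rho$.

## III. Array Structures

### A. Nonuniform Linear Arrays

Linear arrays can approximate any unimodular matrix $[e^{j2\pi\theta_{m,n}}]$, with $\theta_{m,n}\in[0,1)$, by an elementary version of Kronecker's approximation argument. For an integer $Z\ge2$, place the antennas along one axis at

$$y_n=Z^n\quad(0\le n<N),\qquad x_m=m+\sum_{n=0}^{N-1}\lfloor Z\theta_{m,n}\rfloor\,Z^{-n-1}.$$

The fractional part of $x_my_n$ is within $1/Z$ of $\theta_{m,n}$. Hence $\mathcal H$ is dense in the compact set of unimodular matrices, and

$$C(\mathsf{SNR})=\max_{\boldsymbol H\ \text{unimodular}}C(\boldsymbol H,\mathsf{SNR}). \tag{3}$$

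In particular, nonplanar placements offer no advantage. Moreover, (2) is tight exactly when a $\rho$-polarized matrix exists for some maximizer $\rho$.

### B. Planar Arrays with Unequal Lines

The second family is a rectangular variant of the generalized tensor product of complex Hadamard matrices [5]. Let $a,b$ be positive integers with $ab\le N_{\min}$. Split the receive antennas into $a$ lines of $m_i\in\{\lfloor M/a\rfloor,\lceil M/a\rceil\}$ antennas, and the transmit antennas into $b$ lines of $n_k\in\{\lfloor N/b\rfloor,\lceil N/b\rceil\}$ antennas. For $0\le i<a$, $0\le u<m_i$, $0\le k<b$, and $0\le v<n_k$, set

$$\boldsymbol x_{i,u}=\Big(\frac{i}{\sqrt a},\ \frac{\sqrt b\,u}{m_i}\Big),\qquad \boldsymbol y_{k,v}=\Big(\frac{\sqrt a\,v}{n_k},\ \frac{k}{\sqrt b}\Big). \tag{4}$$

Each array fits in a rectangle of sides $\sqrt{a\lambda D}$ and $\sqrt{b\lambda D}$.

Block $(i,k)$ of the channel is the outer product of $(e^{j2\pi uk/m_i})_u$ and $(e^{j2\pi iv/n_k})_v$. Since $m_i\ge b$ and $n_k\ge a$, the left factors of distinct blocks are orthogonal, and so are the right factors. The nonzero squared singular values are thus the $ab$ products $m_in_k$.

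If $r\le N_{\min}$ divides $MN$, take $a=\gcd(r,M)$ and $b=r/a$. Then $a$ divides $M$ and $b$ divides $N$, so (4) yields an $r$-polarized channel.

## IV. Tightness of the Capacity Upper Bound

The central result is that polarized matrices exist without any such divisibility, for instance when $M$, $N$, and $r$ are distinct primes.

**Theorem 1.** *There is an absolute constant $A$ with the following property. Whenever*

$$1\le r\le N_{\min}-A\,N_{\min}^{6/7}, \tag{5}$$

*an $r$-polarized $M\times N$ matrix exists, unless $r=2$ and $MN$ is odd. If $MN$ is odd, no $2$-polarized $M\times N$ matrix exists.*

The nonexistence is proved in Appendix A. Large ranks are constructed in Appendix B, and bounded ranks in Appendix C, where the cases are also assembled. Outside the exception, Theorem 1 also shows that Nikiforov's bound $\sqrt{rMN}$ on the sum of the $r$ largest singular values of a unimodular matrix [4] is attained throughout (5).

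**Theorem 2.** *Suppose that a maximizer $\rho$ in (2) divides $MN$, or that it differs from $2$ and satisfies (5). Then*

$$C(\mathsf{SNR})=\rho\log_2\!\Big(1+\frac{MN}{\rho^2}\,\mathsf{SNR}\Big). \tag{6}$$

*If instead $\rho=2$ is the only maximizer and $MN$ is odd, then*

$$0<\overline C(\mathsf{SNR})-C(\mathsf{SNR})\le\frac{\log_2e}{(N_{\max}-1)^2}. \tag{7}$$

Equality (6) and the strict inequality in (7) follow from Section III and Theorem 1. The upper estimate in (7) is proved in Appendix D.

### A. Fixed-SNR Regime

Let $\mathsf{SNR}_0=c\,N_{\min}/N_{\max}$. For $\mathsf{SNR}\ge\mathsf{SNR}_0$ we have $\rho=N_{\min}$, which divides $MN$. For smaller SNRs, $\rho$ is within one of $N_{\min}\sqrt{\mathsf{SNR}/\mathsf{SNR}_0}$. With the SNR and $M/N$ fixed, $\rho$ then eventually exceeds $2$ and satisfies (5).

**Corollary 1.** *For every fixed SNR and every fixed ratio $M/N$, we have $C(\mathsf{SNR})=\overline C(\mathsf{SNR})$ for all sufficiently large arrays.*

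The ULAs of [1] do not yield this equality. Their channel has entries $e^{j2\pi\eta mn/N_{\max}}$ with $\eta\in[0,1]$, so it has rank one for $\eta=0$ and is a full-rank Vandermonde matrix otherwise. They thus stay strictly below the bound whenever neither $1$ nor $N_{\min}$ is a maximizer.

### B. Remaining SNRs

For large arrays, (6) holds outside two windows of SNR. The first arises only for odd $MN$ and is $8<MN\,\mathsf{SNR}<23.69\ldots$, where $2$ is the only maximizer. By (7), the bound is never tight there, however large the arrays. The second window extends $O(N_{\min}^{-1/7})$ dB below $\mathsf{SNR}_0$. We do not know whether the bound is tight throughout it, but the next section limits the gap to less than one bit.

## V. Compact Arrays Within One Bit of Capacity

Theorem 2 identifies a fundamental limit, with two practical caveats. The constant $A$ is large and has not been computed, and the apertures of Section III-A grow exponentially with $N$. The following result, proved in Appendix D, has neither drawback.

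**Theorem 3.** *For all $M$, $N$, and $\mathsf{SNR}$, there are $a,b$ with $ab\le N_{\min}$ such that the arrays (4), carrying $ab$ equal-power streams, achieve a spectral efficiency of at least*

$$\overline C(\mathsf{SNR})-\tfrac{31}{48}\log_2e>\overline C(\mathsf{SNR})-0.94 .$$

The shortfall is a total over all streams, whereas at a fixed SNR and ratio the capacity grows linearly with $N_{\min}$. Each array occupies an area of at most $N_{\min}\lambda D$.

## VI. Conclusion

The upper bound of [1] is the exact LOS capacity at every fixed SNR and antenna ratio once the arrays are large, and it is always within one bit of that capacity. It is not exact in every case, because two equal streams cannot be formed between two arrays of odd size.

Two questions are left open. One is whether polarized matrices exist for the ranks between (5) and $N_{\min}$. The other is how small the apertures can be while approaching the capacity to a prescribed accuracy.

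## Appendix A

We first extract the equality case of (2), starting from the same arithmetic-geometric mean step as [1]. Let $\boldsymbol H$ be unimodular with optimum powers $p_i$, and set

$$X=\sqrt{MN\,\mathsf{SNR}},\qquad x_i=\frac X2\Big(\frac{\sigma_i^2}{MN}+\frac{p_i}{\mathsf{SNR}}\Big).$$

Then $\sum_ix_i=X$ and $p_i\sigma_i^2\le x_i^2$, with equality only if $\sigma_i^2/MN=x_i/X$.

For fixed $x+y$, the quantity $(1+x^2)(1+y^2)=(x+y)^2+(1-xy)^2$ is strictly convex in $xy$. Over nonnegative $x,y$, it can therefore be maximal only when $xy=0$ or $x=y$. Hence every maximizer of $\prod_i(1+x_i^2)$ on the simplex has all its nonzero coordinates equal. This proves (2) and shows that equality forces $\boldsymbol H$ to be $\rho$-polarized for a maximizer $\rho$. The converse follows by using equal powers.

Now let $\boldsymbol H$ be $2$-polarized. Its rows have equal norms, as do its columns. Its singular-value decomposition therefore gives $h_{m,n}=\sqrt2\,\boldsymbol u_m^*\boldsymbol v_n$ for unit vectors in $\mathbb C^2$ with

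$$\sum_m\boldsymbol u_m\boldsymbol u_m^*=\tfrac M2\boldsymbol I,\qquad \sum_n\boldsymbol v_n\boldsymbol v_n^*=\tfrac N2\boldsymbol I.$$

The matrices $\boldsymbol U_m=\boldsymbol u_m\boldsymbol u_m^*-\boldsymbol I/2$ and $\boldsymbol V_n=\boldsymbol v_n\boldsymbol v_n^*-\boldsymbol I/2$ lie on a sphere (the Bloch sphere) in the three-dimensional space of traceless Hermitian matrices. Each family sums to zero, and

$$\operatorname{tr}(\boldsymbol U_m\boldsymbol V_n)=|\boldsymbol u_m^*\boldsymbol v_n|^2-\tfrac12=0.$$

The two families span orthogonal subspaces, so one of them lies on a line. That family consists of two antipodal points with equal multiplicities. Thus $M$ or $N$ is even.

## Appendix B

**Lemma 1.** *There is an absolute constant $A_0$ such that an $r$-polarized $M\times N$ matrix exists whenever $0<\epsilon\le1$, $r\ge A_0\epsilon^{-7}$, and $M,N\ge(1+\epsilon)r$.*

The proof cuts the columns into *strips* and the rows into *bands*. Within each strip, all but a few singular values are tuned to the target. The leftover ones are completed by sharing a left singular vector with another strip.

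We use two classical facts. There is a real Hadamard matrix of order $12$. There is also a $12\times12$ matrix of cube roots of unity with orthogonal rows, namely Seiden's difference scheme $D(12,12,3)$; see [6] and [7, ch. 6]. Throughout, $\boldsymbol J$ denotes an all-ones matrix, and symbols other than $M,N,r$ are local to this appendix.

### 1) Parameters

Let $P$ be the least integer of the form $2^u-1$ with $P\ge200/\epsilon$. Let $Q$ be the least integer of the form $12\cdot2^v$ with $Q\ge10P/\epsilon$. Since $P^3Q^2=O(\epsilon^{-7})$, we may choose $A_0$ so that $r\ge2000P^3Q^2$. Put

$$t=\Big\lfloor\frac{N}{(1+\epsilon)r}\Big\rfloor,\qquad n=tPQ,\qquad \beta=\frac{nr}{N},\qquad b=\Big\lceil\frac Nn\Big\rceil .$$

Then $t\ge1$ and $PQ/4\le\beta\le PQ/(1+\epsilon)$. Choose an integer $K\equiv1\pmod{66}$ with

$$\Big(1+\frac1{2P}\Big)\beta\le K+1\le\Big(1+\frac3{4P}\Big)\beta .$$

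This is possible because the interval has length at least $Q/16>66$. It follows that

$$\beta\le K,\qquad K+1\le\Big(1-\frac1P\Big)PQ,\qquad b\ge\frac r\beta\ge2000P(K+1). \tag{8}$$

Let $m$ be the largest multiple of $16$ with $m\le M/(K+1)$ and $m\equiv M\pmod{33}$. Then

$$m>\frac{M}{K+1}-528\ge\frac{1+\epsilon}{1+1/P}\,(b-1)-528\ge\Big(1+\frac\epsilon2\Big)b. \tag{9}$$

The integer $m_*=M-Km$ is a multiple of $33$, and $m\le m_*<m+528(K+1)$. Define

$$w=\frac{m_*}{m},\qquad h=\frac{MN}{r\,nm}=\frac{K+w}{\beta}.$$

By (8), (9), and the choice of $K$,

$$1\le w\le1+\frac1{2P}\le h\le1+\frac1P . \tag{10}$$

Finally, let $d=\lfloor\beta/P\rfloor-1$ and $L=K-dP$. Using $0\le K-\beta\le K/P$ and $K\ge2P^2$, we obtain

$$P\le\beta-dP<2P,\qquad P\le L\le 2K/P. \tag{11}$$

Split the rows into $K$ *regular bands* of $m$ rows, indexed by $\mathbb Z_K$, and one *residual band* of $m_*$ rows. Split the columns into $B=b-P\ge PK$ *wide strips* of width $n$, and $P$ *narrow strips* of widths $n_1,\dots,n_P\in[n-n/P,\,n]$. This can be done because $0\le bn-N<n$ and $P$ divides $n$.

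### 2) Modes and masses

Each strip will have an orthonormal set of *modes*. These are vectors supported on its columns, whose span contains the conjugates of its rows. The *mass* of a mode $\boldsymbol v$ is $\|\boldsymbol H\boldsymbol v\|^2/(nm)$. Some modes of different strips will be matched in pairs, and we shall arrange the following.

- (P1) The two masses of each matched pair add up to $h$. Every other mode has mass $h$ or $0$.
- (P2) The images $\boldsymbol H\boldsymbol v$ are mutually orthogonal, except that the two images of a matched pair are multiples of one vector.

These properties suffice. In $\boldsymbol H=\sum_{\boldsymbol v}(\boldsymbol H\boldsymbol v)\boldsymbol v^*$, each pair merges into a single rank-one term. The result is a singular-value decomposition whose nonzero squared singular values all equal $nmh=MN/r$. Since $\boldsymbol H$ is unimodular, there are exactly $r$ of them.

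We say that a set of rows of a strip *deposits* the masses $\mu_{\boldsymbol v}$ if the corresponding submatrix $\boldsymbol G$ satisfies $\boldsymbol G^*\boldsymbol G=nm\sum_{\boldsymbol v}\mu_{\boldsymbol v}\boldsymbol v\boldsymbol v^*$. Deposits add, and they are unchanged when rows are multiplied by phases. If a strip is built from such sets of rows, the images of its own modes are orthogonal.

Consider narrow strip $e$. By (8), $n_e\ge K+1$. Assign to each band a different row of the Fourier matrix of order $n_e$, and repeat that row throughout the band. The modes are the normalized conjugates of these rows. Each has its image in a single band and has mass $n_e/n$ or $wn_e/n$. By (10), this mass falls short of $h$ by an amount in $[0,2/P]$.

For a wide strip, identify $\mathbb C^n$ with $\mathbb C^P\otimes\mathbb C^Q\otimes\mathbb C^t$. Let $\boldsymbol\phi_0=\boldsymbol 1,\boldsymbol\phi_1,\dots,\boldsymbol\phi_{P-1}$ be the Fourier vectors of length $P$. Let $\boldsymbol g_0,\dots,\boldsymbol g_{Q-1}$ be the rows of the tensor product of normalized real Hadamard matrices of orders $12$ and $2^v$. Order them so that $\boldsymbol g_0=\boldsymbol 1$ and $\boldsymbol g_0,\dots,\boldsymbol g_{11}$ depend only on the coordinate of order $12$. The modes are the normalized vectors $\boldsymbol\phi_p\otimes\boldsymbol g_k\otimes\boldsymbol 1$. We write $\boldsymbol\chi_k$ both for the sign vector $\boldsymbol 1\otimes\boldsymbol g_k\otimes\boldsymbol 1$ and for its mode.

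### 3) Three unimodular blocks

*Block I* occupies $P$ regular bands. It uses a two-valued matrix of a kind familiar from the theory of complex Hadamard matrices [8]. Let $\boldsymbol S$ be the Sylvester matrix of order $P+1$ without its first row and column, so that

$$\boldsymbol S^{\mathsf T}\boldsymbol S=(P+1)\boldsymbol I-\boldsymbol J,\qquad \boldsymbol J\boldsymbol S=\boldsymbol S^{\mathsf T}\boldsymbol J=-\boldsymbol J.$$

The matrix $\boldsymbol Y=\cos\theta\,\boldsymbol J+j\sin\theta\,\boldsymbol S$ is unimodular, and $\boldsymbol Y^*\boldsymbol Y$ equals $(P+1)\sin^2\theta\,\boldsymbol I$ plus a multiple of $\boldsymbol J$. By (10), we can choose $\theta$ with $(P+1)\sin^2\theta=Ph$.

Given an index $k$, fill the $i$th of the $P$ bands with copies of $\boldsymbol Y_{i,\cdot}\otimes\boldsymbol g_k\otimes\boldsymbol 1$. This deposits $h$ on each mode with index $k$ and $p\ne0$. The total deposit is $P$, so $\boldsymbol\chi_k$ receives

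$$P-(P-1)h=h-P(h-1)\le h-\tfrac12 .$$

*Block II* occupies half a regular band. Given $k\ne k'$ and $\tau\in[0,1]$, its rows are

$$\sqrt\tau\,\boldsymbol\chi_k\pm j\sqrt{1-\tau}\,\boldsymbol\chi_{k'},$$

with $m/4$ rows of each sign. The cross terms cancel, so the block deposits $\tau/2$ on $\boldsymbol\chi_k$ and $(1-\tau)/2$ on $\boldsymbol\chi_{k'}$. This is the basic step of spectral tetris [9], with the two terms put in quadrature to make the entries unimodular.

*Block III* occupies the residual band. Let $\omega=e^{j2\pi/3}$. Normalize Seiden's matrix to have an all-ones first row, and write its other eleven rows as $(\omega^{\Delta_{i,x}})_x$. For any $\kappa\in[0,1]$ there is a unimodular function $\Phi$ on $\mathbb Z_3$ with mean $\kappa$, namely $(1,e^{j\theta},e^{-j\theta})$ for a suitable $\theta$. Expand it as

$$\Phi(y)=\kappa+c_1\omega^y+c_2\omega^{-y},\qquad |c_1|^2+|c_2|^2=1-\kappa^2 .$$

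Use each of the $33$ row patterns $x\mapsto\Phi(\Delta_{i,x}+y)$, with $1\le i\le11$ and $y\in\mathbb Z_3$, equally often. Here $x$ is the column coordinate of order $12$. Averaging over $y$ removes the cross terms, so the average outer product of the patterns is

$$\kappa^2\boldsymbol J+\frac{1-\kappa^2}{11}(12\boldsymbol I-\boldsymbol J).$$

The block thus deposits $w\kappa^2$ on $\boldsymbol\chi_0$ and $w(1-\kappa^2)/11$ on each of $\boldsymbol\chi_1,\dots,\boldsymbol\chi_{11}$. Within the block, the image of $\boldsymbol\chi_0$ is constant and the image of every other mode has zero mean.

### 4) Matching

For wide strip $s\in\{1,\dots,B\}$, call the bands $2s,2s+1,\dots,2s+L-1\pmod K$ *fine*. The strip has six *port* modes, each attached to one band. Port $\boldsymbol v_{s,*}=\boldsymbol\chi_0$ is attached to the residual band. For $0\le i\le4$, port $\boldsymbol v_{s,i}=\boldsymbol\chi_{12+i}$ is attached to band $2s+i$. We match modes attached to a common band, as follows.

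- The mode of narrow strip $e$ in the residual band is matched with $\boldsymbol v_{e,*}$.
- The mode of narrow strip $e$ in regular band $i$ is matched with $\boldsymbol v_{s,4}$, where $(e-1)K<s\le eK$ and $2s+4\equiv i\pmod K$. There is a unique such $s$ because $K$ is odd.
- For $s<B$, the ports $\boldsymbol v_{s,2}$ and $\boldsymbol v_{s,3}$ are matched with $\boldsymbol v_{s+1,0}$ and $\boldsymbol v_{s+1,1}$, respectively.

Next we prescribe the masses of the ports. An unmatched port gets mass $0$. A port matched with a narrow mode gets that mode's shortfall. Then, for $s=1,\dots,B-1$ in turn, give $\boldsymbol v_{s,2}$ and $\boldsymbol v_{s,3}$ a common mass $x_s\in[h/4,3h/4)$, and give their mates the mass $h-x_s$. With $T_s$ the total port mass of strip $s$, choose $x_s$ so that

$$q_s=\frac{K+w-T_s}{h}$$

is an integer. This is possible because $2x_s$ ranges over a half-open interval of length $h$.

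The last value $q_B$ is automatically an integer. Indeed, the total mass of all strips is $(K+w)N/n=rh$. Subtracting $h$ for each matched pair removes precisely the masses of the narrow strips and of the ports, and leaves $h\sum_{s=1}^Bq_s$.

All port masses lie in $[0,1]$. Therefore $\beta-6\le q_s\le\beta$ and, by (11),

$$21\le q_s-dP\le2P. \tag{12}$$

### 5) Filling a wide strip

In strip $s$ we designate $q_s$ *private* modes, distinct from the ports, and bring each of them to mass $h$.

- In the residual band, if $s\le P$, use Block III with $w\kappa^2$ equal to the prescribed mass of $\boldsymbol v_{s,*}$. If $s>P$, let every row be $\boldsymbol\chi_1$, which deposits $w\le h$ on that mode. In both cases $\boldsymbol\chi_1,\dots,\boldsymbol\chi_{11}$ are private.
- In band $2s+i$, for $0\le i\le4$, use two copies of Block II. In both, $\boldsymbol\chi_k$ is the port $\boldsymbol v_{s,i}$ and $\tau$ is its prescribed mass. Each copy takes a fresh index $k'$, which gives ten private modes.
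- In the $dP$ regular bands that are not fine, use $d$ copies of Block I, each with a fresh index $k$. Their $dP$ modes are private.
- Declare $q_s-dP-21$ further fresh modes $\boldsymbol\chi_k$ to be private.

Enough indices are available. By (12), the number used is

$$6+d+(q_s-dP)\le6+\frac{Q}{1+\epsilon}+2P\le Q,$$

where the last step holds because $Q\epsilon/(1+\epsilon)\ge5P$.

The ports now have their prescribed masses, and $L-5$ fine bands are still empty. The shortfalls of the private modes are nonnegative and add up to

$$q_sh-(dP+5+w-T_s)=L-5 .$$

Only modes of the form $\boldsymbol\chi_k$ have a nonzero shortfall. Each such shortfall is at least $1/2$, except possibly that of $\boldsymbol\chi_1$.

Lay the nonzero shortfalls end to end on $[0,L-5]$, with that of $\boldsymbol\chi_1$ first, and cut this interval into pieces of length $1/2$. No piece overlaps three shortfalls in positive length, since the middle one would then be shorter than $1/2$. Each piece can thus be deposited by one copy of Block II. These copies fill the empty bands exactly, and (P1) holds.

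### 6) Separating the strips

It remains to secure (P2) for modes of different strips. We do so by ordering the rows within each band-strip intersection and multiplying them by phases, which does not change the deposits.

Index the rows of a regular band by $\mathbb Z_4\times\mathbb Z_4\times\mathbb Z_{m/16}$. A strip for which the band is fine has four row patterns there, each on a quarter of the rows. Let the pattern be selected by the first coordinate if $s$ is odd, and by the second if $s$ is even. Index the rows of the residual band by $\mathbb Z_{33}\times\mathbb Z_{m_*/33}$, and let the first coordinate select the pattern of Block III.

Call a wide strip *active* in a band if that band is fine for it or carries its Block III. In every other intersection, all rows are equal.

Now fix a band. The characters of its index group fall into classes of $16$ (or $33$), according to their component $\psi$ on the last factor. Multiply the rows of each strip in this band by a character, chosen as follows.

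- Each active strip gets its own character $\psi$ of the last factor, except that two strips with modes matched in this band get the same $\psi$. This also assigns a character to every narrow strip.
- The remaining wide strips get distinct characters from the unused classes.

There are enough characters. Since $K$ is odd, a regular band is fine for at most $L\lceil B/K\rceil\le4b/P$ strips, by (11). It therefore needs at most $64b/P+b$ characters, while the residual band needs at most $33P+b$. Both numbers are at most $(1+\epsilon/2)b\le m$.

Within the band, the images of an active strip's modes lie in the span of its class. Those of any other strip are multiples of its character. Two strips are therefore orthogonal on the band unless they share a $\psi$.

Suppose they do share one. The images of the two matched modes are then multiples of $\psi$, and they vanish outside this band. On this band, every other image from either strip is $\psi$ times a zero-mean function, possibly zero, of that strip's selecting coordinate. If both strips are wide, they are consecutive and so use different coordinates. Hence every inner product between the two strips on this band vanishes, except that of the matched pair.

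Summing over the bands gives (P2), and Lemma 1 follows. ∎

## Appendix C

**Lemma 2.** *For each $r\ge3$ there is $N_0(r)$ such that an $r$-polarized $M\times N$ matrix exists for all $M,N\ge N_0(r)$.*

*Proof.* We use the implicit function theorem to replace real weights by integer multiplicities, in the spirit of the averaging sets of Seymour and Zaslavsky [10].

Let $K=r+1\ge4$. For $\boldsymbol w\in(0,1)^K$ with $\sum_iw_i=r$, put $\boldsymbol W=\operatorname{diag}(\boldsymbol w)$. Let $\boldsymbol\xi$ be the unit vector with entries $\sqrt{1-w_i}$, and define

$$\boldsymbol a=\boldsymbol W^{1/2}\boldsymbol\xi,\qquad \boldsymbol\Gamma_{\boldsymbol w}=\boldsymbol W^{-1/2}(\boldsymbol I-\boldsymbol\xi\boldsymbol\xi^{\mathsf T})\boldsymbol W^{-1/2}.$$

Let $\mathcal P_{\boldsymbol w}$ be the set of unimodular $\boldsymbol z\in\mathbb C^K$ with $\boldsymbol a^{\mathsf T}\boldsymbol z=0$. Let $\mathcal L_{\boldsymbol w}$ be the real space of Hermitian matrices $\boldsymbol S$ with zero diagonal and $\boldsymbol S\boldsymbol a=\boldsymbol 0$. Since $\boldsymbol\Gamma_{\boldsymbol w}$ has unit diagonal and annihilates $\boldsymbol a$, we have $\boldsymbol z\boldsymbol z^*-\boldsymbol\Gamma_{\boldsymbol w}\in\mathcal L_{\boldsymbol w}$ for all $\boldsymbol z\in\mathcal P_{\boldsymbol w}$. The subscript $0$ will refer to the uniform weights $w_i=r/K$.

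Call $\boldsymbol z\in\mathcal P_0$ *regular* if its entries do not all lie on one line through the origin. At such a point the constraint has real rank two. Nearby, $\mathcal P_{\boldsymbol w}$ is thus a manifold with a parametrization that depends smoothly on $\boldsymbol w$.

We claim that the derivatives of $\boldsymbol z\boldsymbol z^*$ along $\mathcal P_0$, taken over all regular points, span $\mathcal L_0$. Let $\boldsymbol S\in\mathcal L_0$ be orthogonal to all of them. Fix $i\ne i'$, and let $\boldsymbol z'$ be a nonconstant Fourier vector on the other $K-2$ coordinates. The curve

$$\boldsymbol z(\theta)=e^{j\theta}(\boldsymbol e_i-\boldsymbol e_{i'})+\boldsymbol z'$$

lies in $\mathcal P_0$ and is regular except at finitely many points. Hence $\boldsymbol z^*\boldsymbol S\boldsymbol z$ is constant along it, which means that $(\boldsymbol e_i-\boldsymbol e_{i'})^{\mathsf T}\boldsymbol S\boldsymbol z'=0$. Varying $\boldsymbol z'$ shows that $S_{ik}-S_{i'k}$ has a common value $\gamma_{ii'}$ for all $k\notin\{i,i'\}$.

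Any three indices leave out a fourth, so $\gamma_{ii'}+\gamma_{i'i''}=\gamma_{ii''}$. It follows that $\gamma_{ii'}=\alpha_i-\alpha_{i'}$ for some $\alpha_i$, and then that $S_{ik}=\alpha_i+\beta_k$ for all $i\ne k$ and some $\beta_k$. Since $\boldsymbol S$ has zero diagonal and zero row and column sums,

$$\|\boldsymbol S\|_{\rm F}^2=\sum_{i,k}\overline{S_{ik}}\,(\alpha_i+\beta_k)=0 .$$

This proves the claim.

Choose a finite set of regular points $\boldsymbol z_1,\dots,\boldsymbol z_L$ whose derivatives span $\mathcal L_0$ and which is closed under permutations of the coordinates. The average of $\boldsymbol z_\ell\boldsymbol z_\ell^*-\boldsymbol\Gamma_0$ is a permutation-invariant element of $\mathcal L_0$, hence zero. With $\Pi$ the orthogonal projection onto $\mathcal L_0$ and $\boldsymbol\nu$ a probability vector, consider the map

$$\mathcal P_{\boldsymbol w}^L\to\mathcal L_0,\qquad(\boldsymbol z_\ell)_\ell\mapsto\Pi\sum_\ell\nu_\ell(\boldsymbol z_\ell\boldsymbol z_\ell^*-\boldsymbol\Gamma_{\boldsymbol w}).$$

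For uniform $\boldsymbol w$ and $\boldsymbol\nu$, it vanishes at the chosen points and has a surjective differential there. By the implicit function theorem, it has a zero for all $(\boldsymbol w,\boldsymbol\nu)$ close enough to uniform.

Moreover, $\Pi$ is injective on $\mathcal L_{\boldsymbol w}$ for $\boldsymbol w$ close enough to uniform. Otherwise, a limit of unit-norm matrices would lie in $\mathcal L_0\cap\mathcal L_0^\perp$. The zero therefore satisfies $\sum_\ell\nu_\ell\boldsymbol z_\ell\boldsymbol z_\ell^*=\boldsymbol\Gamma_{\boldsymbol w}$.

For large $M$ and $N$, we can choose such $\boldsymbol w$ and $\boldsymbol\nu$ with all $Mw_i/r$ and all $N\nu_\ell$ integers. Let $\boldsymbol Z$ have $N\nu_\ell$ columns equal to $\boldsymbol z_\ell$. Form $\boldsymbol H$ by repeating row $i$ of $\boldsymbol Z$ exactly $Mw_i/r$ times. The nonzero eigenvalues of $\boldsymbol H^*\boldsymbol H=\frac Mr\boldsymbol Z^*\boldsymbol W\boldsymbol Z$ are those of

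$$\frac Mr\,\boldsymbol W^{1/2}\boldsymbol Z\boldsymbol Z^*\boldsymbol W^{1/2}=\frac{MN}{r}(\boldsymbol I-\boldsymbol\xi\boldsymbol\xi^{\mathsf T}),$$

so $\boldsymbol H$ is $r$-polarized. ∎

We can now complete the proof of Theorem 1. Choose $A$ with $A^7\ge2A_0$ and $A^7\ge N_0(r)$ for all $3\le r<A_0$. Condition (5) forces $N_{\min}>A^7$. The following cases cover every rank in question.

- If $r=1$, or if $r=2$ and $MN$ is even, use Section III-B.
- If $3\le r<A_0$, use Lemma 2.
- If $A_0\le r\le N_{\min}/2$, use Lemma 1 with $\epsilon=1$.
- If $r>N_{\min}/2$, use Lemma 1 with $\epsilon=AN_{\min}^{-1/7}<1$. It applies because $(1+\epsilon)r\le(1-\epsilon^2)N_{\min}$ by (5), and $A_0\epsilon^{-7}\le N_{\min}/2<r$. ∎

## Appendix D

We work in nats, with $X^2=MN\,\mathsf{SNR}$ and $G(r)=r\ln(1+X^2/r^2)$. With equal powers, the arrays (4) achieve

$$R_{a,b}=\sum_{i,k}\ln(1+\gamma y_{ik}),\qquad\gamma=\frac{X^2}{(ab)^2},\qquad y_{ik}=\frac{m_i}{M/a}\cdot\frac{n_k}{N/b}.$$

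The weighted arithmetic-geometric mean inequality gives $1+\gamma y\ge(1+\gamma)\,y^{\gamma/(1+\gamma)}$. The $m_i$ have mean $M/a$ and variance at most $1/4$, so Taylor's theorem gives

$$\sum_i\ln\frac{m_i}{M/a}\ge-\frac{a}{8\lfloor M/a\rfloor^2},$$

and similarly for the $n_k$. Consequently,

$$G(ab)-R_{a,b}\le\frac{ab}{8}\Big(\frac1{\lfloor M/a\rfloor^2}+\frac1{\lfloor N/b\rfloor^2}\Big)\le\frac18\Big(\frac ab+\frac ba\Big). \tag{13}$$

Either term of the middle expression can be dropped when the corresponding division is exact. Assuming $M\ge N$ by symmetry and taking $(a,b)=(2,1)$, we obtain the upper estimate in (7).

For Theorem 3, let $\mathcal R$ consist of $N_{\min}$ and of all smaller integers that equal $3$, $a^2$, or $a(a+1)$ for some $a\ge1$. Each member has a factorization $ab$ with a small loss in (13). The loss is zero for $N_{\min}$, at most $5/12$ for the members $1,2,3$, and at most $13/48$ for all the others. This settles the case $\rho\in\mathcal R$.

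Otherwise, $\rho$ lies between consecutive members $s<s'$ of $\mathcal R$, with $s\ge4$. For some $a\ge2$, either $s=a^2$ and $s'-s\le a$, or $s=a(a+1)$ and $s'-s\le a+1$. In both cases $(s'-s)^2/s\le3/2$. On $[s,s']$,

$$G''(r)=\frac{2X^2(r^2-X^2)}{r(r^2+X^2)^2}\ge-\frac2s ,$$

so comparison with the chord yields

$$G(\rho)\le\max\{G(s),G(s')\}+\frac{(s'-s)^2}{4s}\le\max\{G(s),G(s')\}+\frac38 .$$

The better of the two designs thus loses at most $3/8+13/48=31/48$ nats. ∎
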